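# The classification of consistent sandpile torsors on regular matroids and on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganguly and McDonough proved that there are exactly four consistent sandpile torsor algorithms on plane graphs, and conjectured the same for regular matroids. We prove their conjecture, for both acyclic and triangulating signatures. We also show that there are exactly two consistent algorithms on oriented ribbon graphs of arbitrary genus, and that one of the three hypotheses of the plane theorem is redundant. All three results follow from a formula for an arbitrary consistent action in terms of three-element minors.

## 1. Introduction

Let X be a plane graph, a regular matroid with circuit and cocircuit signatures, or a connected oriented ribbon graph. Its *bases* are its spanning trees, matroid bases, or spanning quasi-trees, respectively. If E is its ground set, its sandpile group S(X) is a quotient of ℤ^E whose order is the number of bases. An *arc* is a vector ±e with e ∈ E.

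An *algorithm* on a class of such objects assigns to each X a simply transitive action of S(X) on its bases, invariantly under isomorphisms. Isomorphisms include changes of reference orientation. Invariance is part of the definition for plane graphs in [GM], and Remarks 6.1 and 6.5 there call for it in the matroid case.

An algorithm is *consistent* if the following holds:

> Suppose x = ±f, x·B = B′, and e ≠ f. If e ∉ B ∪ B′, then x·B = B′ in X∖e. If e ∈ B ∩ B′, then x·(B−e) = B′−e in X/e.

### Previous results

* Ganguly and McDonough [GM, Theorems 4.6 and 5.4] proved that rotor-routing and three variants are the only algorithms on plane graphs satisfying a contraction condition, a deletion condition, and a cut-vertex condition. They asked whether the last condition is redundant (Question 4.5).
* They conjectured that the Backman–Baker–Yuen algorithm [BBY] on regular matroids with acyclic signatures is consistent (Conjecture 6.11), and unique up to negating the signatures (Conjecture 6.14).
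* Ding, McDonough, Tóthmérész and Yuen [DMTY, Theorem A] proved consistency of BBY, in the greater generality of the triangulating signatures of [BSY, D]. They left uniqueness as a conjecture.
* Baker, Ding and Kim [BDK] constructed a canonical "Bernardi" action of the group of Merino, Moffatt and Noble [MMN] on the quasi-trees of any oriented ribbon graph. Tóthmérész [T] described it using the medial digraph.

I know of no earlier uniqueness theorem beyond plane graphs.

### New results

**Theorem A.** On regular matroids with acyclic signatures (σ,σ\*), there are exactly four consistent algorithms, namely BBY(±σ,±σ\*). The same holds for triangulating signatures. In particular, [GM, Conjecture 6.14] is true.

**Theorem B.** Let 1 ≤ k ≤ ∞. On connected oriented ribbon graphs of genus at most k, there are exactly two consistent algorithms: the Bernardi action and its inverse.

**Theorem C.** An algorithm on plane graphs that satisfies the contraction and deletion conditions of [GM, Definition 4.3] is one of the four rotor-routing algorithms. Thus the cut-vertex condition is redundant.

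The common source is the following formula.

**Theorem D.** Fix a consistent algorithm on a class in Theorem A, or on ribbon graphs of genus at most k, where 0 ≤ k ≤ ∞. If B and B′ = B △ {f,g} are bases of X, then

$$B'=\Big(f+\sum_{h\ne f,g}y_h\,h\Big)\cdot B,\qquad y_h\in\{0,\pm1\}.$$

The coefficient y_h is determined by the action on the minor with ground set {f,g,h}, obtained by contracting the other elements of B and deleting the rest. Moreover, the algorithm is determined by its actions on the objects with three elements and three bases.

The proof in [GM] passes to smaller graphs and relies on vertices. We pass to larger objects, replacing elements by many parallel or series copies. Consistency forces a rigid behaviour on the copies (§3–4). This yields the formula when all elements except f and g are copied (§5). We then remove the copies (§6) and deduce the classifications (§7).

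## 2. The setting

### 2.1. Regular spaces

We use the linear algebra of regular orthogonal matroids (see [BDK]), in the following form.

Let V ⊆ ℝ^E × ℝ^E be a subspace with u·v = 0 for all (u,v) ∈ V. For B ⊆ E, the *B-coordinate* at e is v_e if e ∈ B, and u_e otherwise. Call B a *basis* if the B-coordinates give an isomorphism V → ℝ^E. The vector with B-coordinates c then has remaining coordinates cA^B, for a skew-symmetric matrix A^B.

Call V *regular* if it has a basis and every A^B has entries in {0,±1}. Put

$$L=\{u+v:(u,v)\in V\text{ integral}\},\qquad S=\mathbb Z^E/L.$$

Fix a basis B and write A = A^B. The lattice L is generated by the rows C_e of Id + A. We need three facts.

**(F1)** The set B △ I is a basis if and only if the principal submatrix A[I] is nonsingular. Its inverse is then the integral matrix A^{B△I}[I], so det A[I] = 1. Hence |S| = det(Id + A) = Σ_I det A[I] is the number of bases. Also, repeatedly choosing nonzero entries joins B to any basis B △ I by *exchanges* T ↦ T △ {f,g} with f,g ∈ I.

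**(F2)** To *remove e along B*, set the B-coordinate at e to zero and discard e. This is contraction if e ∈ B, and deletion otherwise. The result is regular, with matrix A[E−e]. Its bases correspond to the bases of V that agree with B at e.

**(F3)** If e ∈ L, then all bases agree at e. Indeed, e = c(Id + A) with c integral gives c_e = |c|². So c = e, and row e of A vanishes.

### 2.2. Matroids

For a regular matroid with a totally unimodular representation, take V = (kernel) × (row space). This gives the usual bases, minors and sandpile group.

A circuit signature σ chooses one of the two signed circuits on each circuit. For e ∉ B, let C(B,e) be the fundamental circuit with coefficient +1 at e. Call a signed circuit C *B-compatible* if C(e)·C(B,e) ∈ σ for every e ∈ supp(C)∖B. The signature is:

* *acyclic* if some linear functional is positive on it;
* *triangulating* if, for every basis B, it contains all B-compatible signed circuits.

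Cocircuit signatures σ\* are treated dually. Acyclic signatures are triangulating. Minors inherit signatures by restricting signed circuits and cocircuits, and both classes are minor-closed [D, DMTY].

The BBY bijection sends B to the class in S of a 0/1 vector. Its e-entry is 1 exactly when the fundamental circuit or cocircuit with coefficient +1 at e belongs to the signature. The BBY action is translation in S, transported by this bijection.

### 2.3. Ribbon graphs

Ribbon graphs are connected and oriented, may have loops, and have a reference direction on each edge. We use the medial description [Bo, T].

The *medial digraph* has a vertex for each edge of G. It has a directed edge for each corner of G, running counterclockwise about the corner's vertex. Let p_e^+, q_e^+ be the corners just before and just after e at its head, and p_e^−, q_e^− those at its tail.

The boundary components of a spanning subgraph B are the closed walks given by the pairings

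$$p_e^\pm\to q_e^\pm\quad(e\notin B),\qquad p_e^\pm\to q_e^\mp\quad(e\in B).$$

Thus B is a quasi-tree exactly when these pairings give an Euler tour. Removing e along B means smoothing the medial vertex e according to its pairing. This does not increase the genus.

Let V(G) be the image of the real circulations γ on the medial digraph under

$$u_e=\gamma(q_e^+)-\gamma(p_e^+),\qquad v_e=\gamma(q_e^+)-\gamma(p_e^-).$$

Conservation at e gives

$$u_e+v_e=\gamma(q_e^+)-\gamma(q_e^-),\qquad 2u_ev_e=\sum_\pm\gamma(q_e^\pm)^2-\sum_\pm\gamma(p_e^\pm)^2.$$

So u·v = 0. Only constant circulations map to zero, so dim V(G) = |E|. The B-coordinates vanish exactly when γ is constant on each boundary component of B. Hence the bases are the quasi-trees.

The row C_e comes from the indicator of the part of the tour from q_e^+ up to, but excluding, q_e^−. So V(G) is regular, and A_{eh} ≠ 0 exactly when the visits to e and h alternate along the tour. This is the signed interlacement presentation of the group of [MMN, BDK].

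For a plane graph, vertex boundaries give the cuts and face boundaries give the flows. We therefore recover §2.2, and S ≅ Pic⁰(G) via e ↦ head(e) − tail(e).

Interchanging the two pairings at every edge gives the dual ribbon graph. This preserves genus, complements bases, and interchanges u with v and deletion with contraction.

### 2.4. Cloning

Suppose a lies in some basis of X. Its m-fold *parallel cloning* X_m replaces a by a_1,…,a_m. Its space consists of the vectors for which all v_{a_i} are equal and which lie in V after setting v_a = v_{a_1} and u_a = Σ u_{a_i}.

Let P be the set of bases containing a, and Q the set of other bases. The bases of X_m are the members of Q and the sets

$$B_i=B-a+a_i\qquad(B\in P,\ 1\le i\le m).$$

We call i the *index* of B_i.

*Series cloning* is defined by interchanging u and v at a and its clones. Now P consists of the bases avoiding a, and is assumed nonempty. The basis B_i contains every clone except a_i. Members of Q are identified with bases containing all the clones.

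For ribbon graphs, these operations replace a band by consecutive parallel bands, or subdivide it. They preserve genus.

For matroids, they are the usual parallel and series extensions. Lifts of old circuits and cocircuits keep their signs. The new two-element circuits or cocircuits are signed as a_i − a_j for i < j.

**Lemma 2.1.** Cloning preserves acyclic signatures and triangulating signatures.

*Proof.* By duality it suffices to consider σ. Under series cloning, circuits and fundamental circuits are just lifts of the old ones, so both properties persist.

Consider parallel cloning. If w is positive on σ, put w(a_i) = w(a) − iδ for small δ > 0. This proves the acyclic case.

Now let σ be triangulating, and let C be compatible with a basis T of X_m. If C lifts an old circuit, that circuit is compatible with the basis underlying T. So C is in the signature.

Otherwise C = a_i − a_j. If T contained no clone, the fundamental circuits of a_i and a_j would lift the same signed circuit, contradicting compatibility. So some a_l lies in T. Compatibility gives i ≤ l ≤ j, and again C is in the signature. ∎

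In every class under consideration, the definitions give the following.

**(C1)** X_1 = X. Deleting a parallel clone, or contracting a series clone, gives X_{m−1} after order-preserving renumbering. Cloning a commutes with cloning or removing other elements.

**(C2)** Clone each e exactly m_e times *along a basis B*, meaning in parallel if e ∈ B and in series otherwise. Clones of one element have the same class in the sandpile group. That group is the quotient of ℤ^E by the rows of diag(m_e) + A^B.

**In §3–6, fix a consistent algorithm on one of the classes in Theorem D.**

## 3. Cloning one element

Fix X, an element a, and a type of cloning. By (C2), ℤ^E acts on the bases of every X_m. A *walk* is a sequence of bases, each obtained from the previous one by acting with an arc.

Consistency, invariance and (C1) give a restriction principle.

**(R)** Suppose a nonempty set I ⊆ {1,…,m} contains every index occurring in a walk in X_m. Renumbering I in order gives a walk in X_{|I|} with the same arcs.

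Here a step ±a is represented by a clone whose index is in I.

**Lemma 3.1.** Let B ∈ P.

(a) For every arc x there are Y ∈ P and ε ∈ {0,±1}, independent of m and i, such that x·B_i = Y_{i+ε} whenever 1 < i < m.

(b) There is a sign κ such that (κa)·B_i = B_{i+1} whenever 1 ≤ i < m.

*Proof.* (a) Let T = x·B_2 in X_3. For 1 < i < m, apply (R) to a three-element set that has middle element i and contains the index of x·B_i, if there is one.

If T ∈ Q, this shows x·B_2 = T = x·B_3 in X_4, which is impossible. So T = Y_{2+ε} for some Y and ε. It follows that x·B_i = Y_{j(i)}, where j(i) − i has sign ε.

If ε = 1, then j is an injection from {2,…,m−1} to {3,…,m} with j(i) > i. Descending induction gives j(i) = i+1. The case ε = −1 is symmetric, and ε = 0 is immediate.

(b) The rules in (a) define an action of ℤ^E on P × ℤ commuting with translations of ℤ. Indeed, the inverse and commutation identities can be tested far from the end indices of a large X_m. Write

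$$a\cdot(T,i)=(\pi T,\ i+\varepsilon(T)),$$

where π is a permutation of P. By (C2), there is a fixed vector d such that ma + d acts trivially in X_m for every m.

Let μ be the average of ε on the π-orbit of B, and suppose |μ| < 1. Starting above B, take m steps a, followed by ‖d‖₁ steps with sum d. The indices of this walk span an interval of length at most |μ|m + O(1). For large m we can translate it into {2,…,m−1}.

It is then a closed walk in X_m that avoids the index 1. By (R) it gives a closed walk in X_{m−1}. Thus both ma + d and (m−1)a + d vanish in S(X_{m−1}). So a vanishes there, contradicting (F3).

Therefore ε is a constant κ = ±1 on the orbit. Put b = κa and ρ = π^κ, so that b·(T,i) = (ρT, i+1) on this orbit. It remains to show ρB = B.

Fix i ≥ ‖d‖₁ + 2, and write (−κd)·(B,i) = (Y,j). For all large m, we have in X_m

$$(ib)\cdot(\rho^{m-i}B)_m=(mb)\cdot B_i=(-\kappa d)\cdot B_i=Y_j.\tag{1}$$

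The walk on the left has only i steps. For large m it therefore misses an index strictly between j and m. Removing that index gives

$$(ib)\cdot(\rho^{m-i}B)_{m-1}=Y_j\quad\text{in }X_{m-1}.$$

Comparing with (1) for m−1 yields ρ^{m−i}B = ρ^{m−1−i}B. Hence ρB = B.

This proves (b) for interior indices. The case of index 1 follows by restriction from X_{m+1}. ∎

## 4. Limit actions

Fix a basis B and a set J ⊆ E. Let F(X,J) be the set of bases agreeing with B on J. Clone every element of J along B.

A basis T ∈ F(X,J), together with an index for each h ∈ J, specifies a basis (T,**i**) of the cloned object. Suppose none of these indices is first or last. Applying Lemma 3.1(a) to each h shows that, for any arc x,

$$x\cdot(T,\mathbf i)=(Y,\mathbf i+\boldsymbol\varepsilon),\qquad Y\in F(X,J),\quad\boldsymbol\varepsilon\in\{0,\pm1\}^J.$$

Restricting each family of clones to three consecutive indices shows that Y and **ε** depend only on x and T. As in §3, we obtain an action of ℤ^E on

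$$\Omega(X,J)=F(X,J)\times\mathbb Z^J$$

that commutes with translations of the second factor. It depends on B only through B ∩ J. For J = ∅ it is the original action.

**Lemma 4.1.** This action is transitive, and every stabilizer is K_J = ⟨C_e : e ∉ J⟩. Each h ∈ J acts by adding a fixed sign κ_h to the h-th index.

*Proof.* Give every element of J the same large multiplicity m. By (C2), K_J acts trivially.

Conversely, suppose y fixes a point. For every large m we then have y = c(Δ + A) with c integral, where Δ is diagonal with entries m on J and 1 elsewhere. By skew-symmetry,

$$y\cdot c=\sum_{e\notin J}c_e^2+m\sum_{h\in J}c_h^2.$$

This gives first |c| ≤ |y|, and then mΣ_{h∈J} c_h² ≤ |y|². For m > |y|², the vector c therefore vanishes on J. So y ∈ K_J.

By Lemma 3.1(b), each h ∈ J changes only the h-th index, by a sign κ_h(T). Hence the subgroup ℤ^J acts simply transitively on each fibre {T} × ℤ^J.

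It follows that ℤ^E/(K_J + ℤ^J) acts freely on F(X,J). This group is the sandpile group of the minor on E∖J, so it has order |F(X,J)|. Transitivity follows. Commutativity then shows that κ_h(T) is independent of T. ∎

For z ∈ ℤ^J, write **T + z** for the point z·(T,0). Every point has a unique such expression. We record three rules.

**(L1)** If x is an arc and x·T = Y + z, then z ∈ {0,±1}^J.

**(L2)** Suppose x = ±f, x·T = Y + z, and e ≠ f.

* If e ∉ J and T and Y agree at e, the equation persists after removing e along T.
* If e ∈ J and z_e = 0, the equation holds in Ω(X,J−e), and hence also after removing e.

These follow from consistency and (R) in the cloned objects. The signs κ_h are unchanged, because the steps defining them restrict in the same way.

**(L3)** Let a ∉ J, clone it m ≥ 3 times along B, and put P = F(X,J+a). In Ω(X_m,J) we have (κ_a a)·T_i = T_{i+1} for all T ∈ P and i < m. Moreover, for an arc x and z ∈ ℤ^J,

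$$x\cdot T=Y+z+\varepsilon a\ \text{ in }\Omega(X,J+a)\quad\Longrightarrow\quad x\cdot T_i=(z+\varepsilon a)\cdot Y_i\ \text{ in }\Omega(X_m,J)$$

for every i.

The first assertion of (L3) is Lemma 3.1(b). The second holds for interior i by definition, and extends to the ends by acting with ±a.

Finally, (R) and Lemma 3.1(a) remain applicable to the family Ω(X_m,J), since any finite walk in it takes place in a finite cloning.

## 5. Exchange vectors

Let B and B′ = B △ {f,g} be bases. Put

$$H=E\setminus\{f,g\},\qquad A=A^B,\qquad \tau=A_{fg}=\pm1.$$

Then F(X,H) = {B,B′}. The minor on {f,g} has group ℤ/2, in which f and g are nonzero. So for each x ∈ {±f,±g} there is a vector z(x) with

$$x\cdot B=B'+z(x)\quad\text{in }\Omega(X,H).$$

Define the *exchange vector* y = f − z(f). It satisfies y·B = B′ in Ω(X,H).

By Lemma 4.1, the four vectors x − z(x) are congruent modulo ⟨C_f,C_g⟩. Comparing their f- and g-coordinates identifies them as

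$$y,\qquad y-C_f,\qquad y+\tau C_g,\qquad y-C_f+\tau C_g.\tag{2}$$

By (L1), for each h ∈ H,

$$y_h,\quad y_h-A_{fh},\quad y_h+\tau A_{gh},\quad y_h-A_{fh}+\tau A_{gh}\ \in\ \{0,\pm1\}.\tag{3}$$

Call h *linked* if (A_{fh},A_{gh}) ≠ (0,0).

**Lemma 5.1.** If h is linked, or if y_h = 0, then removing h along B replaces y by its restriction to E−h.

*Proof.* If h is linked, two of the numbers in (3) differ by 1, so one of them is zero. Thus in either case z(x)_h = 0 for some x. By (L2), the equation x·B = B′ + z(x) survives the removal of h. The rows C_f and C_g also restrict, so (2) gives the claim. ∎

The next lemma replaces the cut-vertex condition of [GM].

**Lemma 5.2.** If h is not linked, then y_h = 0.

*Proof.* Take a counterexample with |E| minimal. By Lemma 5.1, every h ∈ H is unlinked and has y_h ≠ 0. Also H ≠ ∅.

**Matroids.** Here {f,g} is a two-element component. In any cloning along H, this component with its signatures is isomorphic to the twofold parallel cloning of a coloop. The cocircuit signature orients the two elements, and the circuit signature orders them. Since 2f acts trivially, Lemma 3.1(b) shows that f interchanges these two elements and changes nothing else. So z(f) = 0, a contradiction.

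**Ribbon graphs.** Other edges may be attached between f and g, so they need not be clones. We argue in three steps.

*Step 1: A vanishes on H × H.* Write z = z(f), so that z_e = ±1 for every e ∈ H. Fix h ∈ H and clone it three times. Number the clones so that z_h h increases the index.

Work in Ω(X_3,H−h). By (C2), the vector 3h + Σ_e A_{he}e acts trivially. Hence (L3) gives

$$f\cdot B_3=z\cdot B'_3=B'_1+\sum_{e\in H-h}(z_e-z_hA_{he})\,e.$$

By (L1), z_e z_h A_{he} ≥ 0 for every e ∈ H−h. Interchanging e and h gives the opposite inequality, because A is skew-symmetric. So A_{he} = 0.

*Step 2: a pendant edge.* Draw the tour of B as a circle, with a chord joining the two visits to each element. Only the chords f and g cross. So each chord of H has a side containing no endpoint of f or g. Choosing such a side to be minimal gives an h ∈ H whose two visits are consecutive.

Passing to dual ribbon graphs and the dual algorithm if necessary, assume h ∈ B. Then h is a pendant edge attached at a corner of G_0 = X/h. Direct it away from G_0, and put J = H−h.

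Let G′ be obtained by replacing h with a pendant path h_1,h_2 directed away from G_0. We keep the names B and B′ for the bases extended by this path. In Ω(G′,J+h_1+h_2), write

$$f\cdot B=B'+w+\lambda_1h_1+\lambda_2h_2,\qquad w\in\mathbb Z^J.$$

We will show λ_1 = 2λ_2. By (L1) both numbers then vanish. Contracting h_2 by (L2) gives y_h = 0, the required contradiction.

*Step 3: a pendant triangle.* Attach at the same corner of G_0 a triangle bounding a face. Let its edges r and s point away from G_0, and let t run from the head of r to the head of s. Replace each of r and s by three parallel clones, and call the result G″. Both G′ and G″ have the genus of X.

Work in Ω(G″,J+t), with t in the basis. The vector s − r − t acts trivially. The members of F(G″,J+t) are pairs (D,e), where D ∈ {B,B′} specifies the part in G_0 and e is one of the six clones.

By Lemma 3.1(a), f·(B,r_2) uses a clone of r. So we can compute it after deleting the clones of s, which leaves G′ with h_1 tripled. The same applies with r and s interchanged, except that t then points backwards along the path. By (L2) and (L3),

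$$\begin{aligned}f\cdot(B,r_2)&=(w+\lambda_1r+\lambda_2t)\cdot(B',r_2),\\ f\cdot(B,s_2)&=(w+\lambda_1s-\lambda_2t)\cdot(B',s_2).\end{aligned}\tag{4}$$

We claim that a single vector c takes (D,r_2) to (D,s_2) for both values of D. By (L3), it suffices to prove this for the clones r̄ and s̄ that border the triangular face.

Contracting t gives the sixfold cloning of h, in which r̄ and s̄ are consecutive. By (L3), there is a sign η, independent of D, such that ηh takes (D,r̄) to (D,s̄) in Ω(G″/t,J).

Before contraction, the points (ηr)·(D,r̄) and (ηs)·(D,r̄) differ by ηt. By (L1), one of them has t-coefficient zero. Call the corresponding arc x_D. By (L2), its effect can be computed after contracting t, so

$$x_D\cdot(D,\bar r)=(D,\bar s).$$

By (L2) again, this equation survives the removal of all edges of G_0. That removal leaves the same ribbon graph for both values of D. In its limit action, ηr and ηs still differ by the nontrivial translation ηt. Hence x_B = x_{B′}, which proves the claim.

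Apply c to the first equation in (4) and compare with the second. We find that (λ_1 − 2λ_2)t fixes a point. Therefore λ_1 = 2λ_2. ∎

Together, Lemmas 5.1 and 5.2 show that **exchange vectors restrict under the removal of any h ∈ H.**

## 6. Removing the clones

**Proposition 6.1.** For every exchange B′ = B △ {f,g} with exchange vector y, and every J ⊆ E∖{f,g}, we have y·B = B′ in Ω(X,J).

*Proof.* We use induction on |E∖J|, simultaneously for all objects and exchanges. The case |E∖J| = 2 is the definition of y.

Otherwise choose a ∉ J ∪ {f,g}, and put

$$J^+=J+a,\qquad F=F(X,J),\qquad P=F(X,J^+),\qquad Q=F\setminus P.$$

Let x be an arc of an element outside J⁺, and let T ∈ P. We will prove, for z ∈ ℤ^J,

$$x\cdot T=Y+z+\varepsilon a\ \text{ in }\Omega(X,J^+)\quad\Longrightarrow\quad x\cdot T=(z+\varepsilon a)\cdot Y\ \text{ in }\Omega(X,J).\tag{5}$$

This suffices. It shows that the map Ω(X,J⁺) → Ω(X,J) given by T + w ↦ w·T is ℤ^E-equivariant, and y·B = B′ holds in Ω(X,J⁺) by induction.

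If ε = 0, then (5) is (L2). Assume ε = ±1.

*Step 1: Q is nonempty.* Suppose Q = ∅. By (F1), A^U_{ea} = 0 for all U ∈ P and e ∉ J. So every vector in K_{J⁺} has a-coordinate zero. By Lemma 5.2, so does the vector of every exchange within P.

Join T to Y by exchanges within P. By induction, x − z − εa is congruent modulo K_{J⁺} to the sum of their vectors. This forces ε = 0, a contradiction.

*Step 2: two observations.* Clone a exactly m times, with m ≥ 3 and m > |Q|. In this step and the next, we use the induced actions on the finite sets F and

$$F_m=F(X_m,J)=(P\times\{1,\dots,m\})\sqcup Q.$$

Write x∗U for the action on P induced by Ω(X,J⁺). Let X⁻ be X with a removed along B. Then Ω(X⁻,J) also induces an action on P.

These two actions coincide. Both are simply transitive actions of the group of the minor on E∖J⁺. By induction and the restriction property of exchange vectors, each exchange is effected by the same group element in both.

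Consequently, (L2) shows that x·U = x∗U whenever U and x·U both lie in P. Applying this also to −x gives, for U ∈ P,

$$x\cdot U\in P\iff(-x)\cdot(x*U)\in P.\tag{6}$$

The second observation, which holds equally for −x, is

$$x\cdot U\in Q\text{ in }F\iff x\cdot U_i\in Q\text{ in }F_m\text{ for some }i.\tag{7}$$

The implication from right to left is (R). Conversely, suppose x·U = Z ∈ Q. The element (−x)·Z of F_m restricts to U, so it is some U_i.

*Step 3: x·T lies in Q.* Put b = εa. Reversing the numbering if necessary, we have b·U_i = U_{i+1} for all U ∈ P and i < m.

Call U ∈ P *exceptional* if x·U ∈ P and x·U_i = (x∗U)_{i+1} for every i < m. By (L3), T satisfies the second condition. So it suffices to show that no basis is exceptional.

Suppose U is exceptional, and put W = x∗U. By (7), the element x·U_m = b·W_m is not in Q. It cannot have index greater than 1, because its b-predecessor has index m. So it equals W′_1 for some W′ ∈ P.

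Now b·U_m = (−x)·W′_2, which is not in Q by Lemma 3.1(a). For the same reason as before, b·U_m = U′_1 for some U′ ∈ P. Acting with powers of b gives

$$x\cdot U'_i=W'_{i+1}\qquad(i<m).$$

In particular W′ = x∗U′. Since also (−x)·W′_1 = U_m, no (−x)·W′_i lies in Q. By (7) and (6), x·U′ ∈ P. Thus U′ is exceptional too.

Repeating the argument shows that the b-orbit of U_1 avoids Q. Every b-orbit is a union of full blocks {N_1,…,N_m}, with N ∈ P, and elements of Q. So this orbit has length divisible by m.

All b-orbits have equal length, since an abelian group acts transitively on F_m. But an orbit meeting Q has length not divisible by m, because 0 < |Q| < m. This is a contradiction.

*Step 4: conclusion.* By Step 3 and (7), some x·T_i lies in Q, and necessarily i = m. By (L3),

$$x\cdot T_m=b\cdot(Y_m+z)\quad\text{in }\Omega(X_m,J).$$

This point lies over Q, so both steps use only the index m of a. Restricting them to X_1 by (R) gives (5). ∎

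**Proof of Theorem D.** Taking J = ∅ gives y·B = B′ in X. By Lemmas 5.1 and 5.2, y_h can be computed in the minor N on {f,g,h}. There are three cases.

* If A_{fh} = A_{gh} = 0, then y_h = 0.
* If both are nonzero, the four numbers in (3) span an interval of length 2. This forces y_h = (A_{fh} − τA_{gh})/2.
* If exactly one is nonzero, then N has three bases, and h generates S(N) ≅ ℤ/3 by (F3). By Proposition 6.1 for N, y_h is the unique element of {0,±1} for which f + y_h h effects the exchange in N.

So two consistent algorithms that agree on the objects with three elements and three bases effect every exchange by the same group element. Exchanges connect the bases, so the algorithms are equal. ∎

## 7. The classifications

### Proof of Theorem A

The matroids with three elements and three bases are U_{1,3} and U_{2,3}.

Reorient U_{1,3} so that σ\* = {e_1 + e_2 + e_3}. Its circuit signature is a tournament on the three elements. If e_1 − e_2 and e_2 − e_3 lie in σ, then e_1 − e_3 is {e_2}-compatible. So a triangulating signature is a transitive tournament. Up to isomorphism, the only choice is therefore σ = {e_i − e_j : i < j}, which is acyclic. The dual statement holds for U_{2,3}.

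There are two simply transitive actions of ℤ/3 on a three-element set. By Theorem D, there are at most four consistent algorithms.

BBY is consistent for triangulating signatures, and hence for acyclic ones [DMTY, Theorem A]. Negating either signature preserves both classes and commutes with minors. So all four algorithms BBY(±σ,±σ\*) are consistent.

They are distinct. On U_{1,3}, the BBY bijection sends {e_i} to i ∈ ℤ/3. Negating σ\* changes this to i−1, which gives the same action. Negating σ changes it to 4−i, which gives the inverse action. On U_{2,3} the roles of the two signatures are reversed. ∎

### Proof of Theorem B

*Existence.* We recall the Bernardi action of [BDK] in medial terms, in the spirit of [T], and prove that it is consistent.

For a quasi-tree B and a corner c, define o_c(B) ∈ {0,1}^E as follows. Its e-entry is 1 if the tour of B, started at c, uses q_e^+ before q_e^−. This vector is the Bernardi orientation.

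Moving the start from q_e^+ to q_e^− changes this vector by −C_e ∈ L. So its class φ_e(B) ∈ S depends only on the medial vertex e at which the tour starts.

If q_e^± leads to e′, moving the start one step forward gives φ_{e′}(B) = φ_e(B) ∓ e. The medial digraph is connected, so the maps φ_e differ by constants independent of B.

We use the bijection behind the BEST theorem [EB]. In a connected digraph with all in- and out-degrees 2, fix an edge leaving a vertex f. Recording last exits gives a bijection from the Euler tours starting with that edge to the spanning arborescences directed towards f.

Apply this to q_f^+ and to q_f^−. For every B we obtain a unique B′ with

$$o_{q_f^+}(B')=o_{q_f^-}(B)+f.\tag{8}$$

Thus the image of each φ_e is closed under adding any generator f, and so equals S. By (F1), φ_e is a bijection. Transporting translation gives a simply transitive action, independent of e and invariant under isomorphisms. In this action, f·B = B′ is equivalent to (8).

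Suppose B and B′ agree at e ≠ f. Smoothing e does not change the order in which either tour uses the exits at other vertices. So (8) restricts to the minor. This proves consistency for the arc f, and interchanging B and B′ proves it for −f.

The inverse action is also consistent, and differs from this one on a triangle.

*Uniqueness.* Suppose G has three edges and three quasi-trees. By (F1), exactly two pairs of edges alternate along a tour. The tour therefore has cyclic word h a b h b a. So the medial digraph is Γ_3, where Γ_n denotes the n-cycle with an edge in each direction between consecutive vertices.

At each vertex of Γ_n, one pairing *passes through* and the other *turns back*. There are n Euler tours T_1,…,T_n, where T_i turns back only at i.

For Z ⊆ {1,…,n}, let G_{n,Z} be the ribbon graph with medial digraph Γ_n in which the presence of edge i means turning back if i ∈ Z, and passing through otherwise. Direct its edges so that q_i^+ leads to i+1. If 0 < |Z| < n, this ribbon graph has n−|Z| vertices and |Z| faces, and so has genus 1. Otherwise it is plane.

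The circulations on the 2-cycles show that all edges have the same class. So S(G_{n,Z}) = ℤ/n with this class as generator. A simply transitive action is thus a cyclic order on T_1,…,T_n.

By rotation, the isomorphism type of G_{3,Z} depends only on |Z|. Given a consistent algorithm, let s_{|Z|} = ±1 record whether its cyclic order on G_{3,Z} is forward or backward. By Theorem D, the signs s_0,s_1,s_2,s_3 determine the algorithm.

In G_{4,Z}, removing j along any T_i with i ≠ j gives G_{3,Z−j}. By consistency, the cyclic order on this minor is induced from the cyclic order on the four tours. If the triples 123 and 134 are both forward, or both backward, then so is 234. We apply this three times:

| Z | sign of 123 and 134 | sign of 234 |
|---|---|---|
| {1} | s_1 | s_0 |
| {1,3} | s_2 | s_1 |
| {2,3,4} | s_2 | s_3 |

Hence s_0 = s_1 = s_2 = s_3, and there are at most two consistent algorithms. ∎

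### Proof of Theorem C

The only plane ribbon graphs with three edges and three spanning trees are the triangle and the triple edge. By Theorem D, there are at most four consistent algorithms in genus 0.

The conventions of [GM] need a short translation. Graphs there have no loops, and the contraction condition is not imposed when e is parallel to f. Take an algorithm satisfying the contraction and deletion conditions of [GM]. Extend it to plane graphs with loops by ignoring the loops.

To obtain consistency in our sense, it remains to exclude the following situation: x = ±f, x·T = T′, and an edge e ≠ f parallel to f lies in T ∩ T′.

Suppose this occurs. Direct e so that it has the same class as x, and subdivide it into e_1 and e_2. Let T̃ and T̃′ be the subdivided trees. In the new sandpile group, e_1 = e_2 and x = 2e_1.

Every spanning tree of the new graph contains e_1 or e_2, and neither edge is parallel to another edge. Contracting one that lies in x·T̃ shows that x·T̃ = T̃′. The same argument gives e_1·T̃ = T̃′, where we represent the class of e_1 by the half that is not contracted.

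So x and e_1 have the same class, and e_1 has class zero. This contradicts (F3), since e_1 lies on a triangle.

Thus at most four algorithms satisfy the contraction and deletion conditions of [GM]. The four rotor-routing algorithms are distinct and satisfy all three conditions [GM, Theorem 4.6 and Proposition 5.2]. They are therefore the only ones. ∎
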